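\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[Singular values of iterated commutators]{Singular values and Schatten $p$ class membership of iterated commutators on $L^2(\R^d)$ for $0<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_b^k=[b,[b,\dots,[b,T]]]$ be the $k$-fold commutator of a complex valued $b\in\BMO(\R^d)$ with a smooth homogeneous singular integral $T$. For $d\geq2$, apart from an explicit family of planar kernels, we show that the $n$th singular value of $T_b^k$ is comparable to the $k$th power of $\inf_g\{\|b-g\|_{\BMO}+n^{-1/d}\|\nabla g\|_{L^d}\}$. This characterizes membership of $T_b^k$ in every operator ideal, including the Schatten $p$ classes with $p\leq1$, and leads to a Weyl law under minimal regularity. For the Hilbert transform we extend the theorem of Peller and Semmes to all orders $k$ and all $0<p<\infty$.
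\end{abstract}

\maketitle

\section{Introduction}

Let $K\not\equiv0$ be a smooth function on $\R^d\setminus\{0\}$ with mean zero on the unit sphere and with $K(\lambda x)=\lambda^{-d}K(x)$ for $\lambda>0$. Let $T$ be principal value convolution with $K$. Write $\ad_bX=bX-Xb$. For a complex valued $b\in\BMO$ and $k\geq1$, the iterated commutator $T_b^k=\ad_b^kT$ is bounded on $L^2(\R^d)$ by \cite{CRW}, and its kernel is
\[
(b(x)-b(y))^kK(x-y).
\]
For a bounded operator $X$, let $s_n(X)$ be the distance from $X$ to the operators of rank less than $n$. Then $X$ is in the Schatten class $S_p$ if $\{s_n(X)\}\in\ell^p$, and in $S_{p,\infty}$ if $n^{1/p}s_n(X)$ is bounded.

We first recall what is known for $k=1$. For the Hilbert transform $H$, Peller and Semmes proved that $[b,H]\in S_p$ exactly when $b\in\dot B^{1/p}_{p,p}(\R)$, for every $0<p<\infty$ (see \cite{P,S}). For $d\geq2$, Janson and Wolff \cite{JW} showed that $[b,T]\in S_p$ is equivalent to $b\in\dot B^{d/p}_{p,p}$ if $p>d$, and forces $b$ to be constant if $p\leq d$. Rochberg and Semmes \cite{RS} treated the Schatten--Lorentz classes. The endpoint $S_{d,\infty}$ corresponds to the Sobolev space $\dot W^{1,d}$ \cite{RS2,CST,LMSZ}, and a Weyl law there was found in \cite{FSZ}. Hyt\"onen \cite{H2,H3} has recently extended this theory to metric spaces and general singular integrals.

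For $k\geq2$, the boundedness of $T_b^k$ has been studied extensively (see \cite{H1}, and \cite{LLSW} for matrix weights). Janson and Peetre \cite{JP} considered Schatten classes for a different iteration, in which $b$ occurs only once. The problem addressed here is to determine the Schatten classes that contain $T_b^k$.

It is not hard to locate the difficulty. For $b\in C_c^\infty$ the operator $T_b^k$ has order $-k$, so the natural cut-off is $p=d/k$. When $k=1$ and $d\geq2$, every class above the cut-off is a Banach space. When $k>d$, the relevant range includes exponents $p\leq1$, where the lower bounds of \cite{RS,H2} are not available. Moreover, $T_b^k$ is not linear in $b$, and its kernel may grow away from the diagonal. We know of no earlier characterization for $k\geq2$ and $p\leq1$.

We will in fact determine each singular value up to constants. Let $\dot W^{1,d}$ be the space of functions with $\nabla g\in L^d(\R^d)$, and put
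\[
E_n(b)=\inf_{g\in\dot W^{1,d}}\Big\{\|b-g\|_{\BMO}+n^{-1/d}\|\nabla g\|_{d}\Big\}.
\]
We assume that
\begin{equation}\label{N}
(v_1x_1+\dots+v_dx_d)^kK(x)\ \text{ is not a polynomial for any }v\in\C^d\setminus\{0\}.
\end{equation}
This is automatic if $d\geq3$, and also if $d=2$ and either $k=1$ or $K$ is real (Lemma \ref{auto}). In particular it holds for the Riesz transforms.

\begin{thm}\label{main}
Let $d\geq2$ and $k\geq1$, and assume \eqref{N}. For all $b\in\BMO$ and $n\geq1$,
\[
s_n(T_b^k)\approx E_n(b)^k,
\]
with constants depending only on $d$, $k$ and $K$.
\end{thm}

Thus $s_n(T_b^k)\approx s_n([b,T])^k$, and $T_b^k$ lies in a given two-sided ideal if and only if $|[b,T]|^k$ does. We have not found the term by term estimate in the literature even for $k=1$, although that case is close to \cite{RS}.

\begin{cor}\label{cor}
Under the same assumptions, the following hold.
\begin{enumerate}
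\item[(a)] If $d/k<p<\infty$, then
\[
\|T_b^k\|_{S_p}^p\approx\iint\frac{|b(x)-b(y)|^{kp}}{|x-y|^{2d}}\,dx\,dy.
\]
\item[(b)] $T_b^k\in S_{d/k,\infty}$ if and only if $b\in\dot W^{1,d}$. If $p\leq d/k$, then $T_b^k\in S_p$ if and only if $b$ is constant.
\item[(c)] If $b\in\dot W^{1,d}$ and $m_T$ is the Fourier multiplier of $T$, then
\[
\lim_{n\to\infty}n\,s_n(T_b^k)^{d/k}=\frac1{d(2\pi)^d}\int_{\R^d}\int_{S^{d-1}}\big|(\nabla b(x)\cdot\nabla_\xi)^km_T(\xi)\big|^{d/k}\,d\xi\,dx.
\]
\end{enumerate}
\end{cor}

On the line there is no cut-off.

\begin{thm}\label{line}
Let $k\geq1$, $0<p<\infty$ and $b\in\BMO(\R)$. Then $\|H_b^k\|_{S_p}\approx\|[b,H]\|_{S_{kp}}^k$. Hence $H_b^k\in S_p$ if and only if $b\in\dot B^{1/(kp)}_{kp,kp}(\R)$.
\end{thm}

The lower bound in Theorem \ref{main} uses the method by which Isralowitz \cite{I} passed below $p=1$ for commutators with the Bergman projection, and which has antecedents in \cite{S,L}. One compresses the operator to test functions attached to a well separated family of cells. A reverse Cauchy--Schwarz inequality bounds the diagonal of the resulting matrix from below, and the other entries are estimated one at a time by local oscillations.

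In \cite{I} those entries are small because the Bergman kernel decays quickly. Our kernel has no such decay, so we create it by making the test functions orthogonal to the products $b^ix^\alpha$. The main new point is that a reverse Cauchy--Schwarz inequality survives these constraints (Lemma \ref{reverse}). The upper bound uses the nearly weakly orthonormal sequences of \cite{RS}, together with wavelet thresholding in the spirit of \cite{CDPX}.

The paper is arranged as follows. Section 2 fixes notation and collects preliminary facts. Section 3 discretizes $E_n(b)$ and proves a multilinear upper estimate. Section 4 contains the lemmas behind the lower bound, and Section 5 proves Theorem \ref{main} and Corollary \ref{cor}. Section 6 proves Theorem \ref{line} and records what remains open.

\section{Dyadic cubes and local oscillation}

We write $A\lesssim B$ if $A\leq CB$, with $C$ depending only on $d,k,K$ and any Schatten exponent involved. We use the standard inequalities
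\begin{gather*}
s_{i+j-1}(X+Y)\leq s_i(X)+s_j(Y),\qquad s_{i+j-1}(XY)\leq s_i(X)s_j(Y),\\
s_n(X)\leq n^{-1/q}\|X\|_{S_q}.
\end{gather*}
Commutators are first defined as bilinear forms on the compactly supported functions that lie in every $L^q$, $q<\infty$. This class is preserved by multiplication by $\BMO$ functions, and the maps $\ad_b$ commute. By \cite{CRW} and polarization,
\begin{equation}\label{crw}
\|\ad_{b_1}\cdots\ad_{b_j}T\|\leq C_j\|b_1\|_{\BMO}\cdots\|b_j\|_{\BMO}.
\end{equation}

Until Section 6 we assume $d\geq2$. Let $\mathcal D$ be the set of dyadic cubes. A cube $Q$ has center $c_Q$ and side length $\ell(Q)$, and $\rho Q$ is its concentric dilate. Let $Q^*$ be the closure of $\Lambda Q$, where $\Lambda=\Lambda(d)\geq5$ is fixed in Section 3. For a cube $R$, let $b_R$ be the mean of $b$ on $R$, and put
\[
V_r(b;R)=\Big(\frac1{|R|}\int_R|b-b_R|^r\Big)^{1/r},\qquad V=V_2.
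\]
Fix $r=4k$ and $s=dr/(d+r)\in(1,d)$. Let $M_sF=(M|F|^s)^{1/s}$, where $M$ is the uncentered maximal operator over cubes. For $g\in\dot W^{1,d}$ and $Q\in\mathcal D$, set
\[
\gamma_g(Q)=\ell(Q)\inf_QM_s(\nabla g).
\]
The following estimate goes back to \cite{RS2}.

\begin{lem}\label{count}
For every cube $R\supseteq Q$ we have $V_r(g;R)\lesssim\gamma_g(Q)\ell(R)/\ell(Q)$. Moreover, for $t>0$,
\[
\card\{Q\in\mathcal D:\gamma_g(Q)>t\}\lesssim t^{-d}\|\nabla g\|_d^d.
\]
\end{lem}

\begin{proof}
The first claim is the Sobolev--Poincar\'e inequality. With $F=M_s(\nabla g)$, the cardinality is at most
\[
\sum_Q\frac{|\{x\in Q:F(x)>t/\ell(Q)\}|}{|Q|}=\int\sum_{2^j<F(x)/t}2^{jd}\,dx\lesssim t^{-d}\|F\|_d^d,
\]
and $M_s$ is bounded on $L^d$.
\end{proof}

We also need the next result. For $q>1$ it is due to Rochberg and Semmes \cite[Section 1]{RS}, and for $q\leq1$ it follows from the subadditivity of $\|\cdot\|_{S_q}^q$.

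\begin{lem}\label{nwo}
Suppose $e_Q,f_Q$ are supported in $Q^*$ and have $L^4$ norm at most $|Q|^{-1/4}$. Then, for $0<q<\infty$,
\[
\Big\|\sum_{Q\in\mathcal D}\lambda_Q\langle\cdot,e_Q\rangle f_Q\Big\|_{S_q}\lesssim\|\lambda\|_{\ell^q}.
\]
\end{lem}

\begin{lem}\label{auto}
Condition \eqref{N} holds if $d\geq3$. It also holds if $d=2$ and either $k=1$ or $K$ is real.
\end{lem}

\begin{proof}
Suppose $(v\cdot x)^kK=P$ is a polynomial, where $v\cdot x=\sum v_jx_j$ and $v\neq0$. Then $k\geq d$ by homogeneity. It suffices to show that $(v\cdot x)^k$ divides $P$, because $K$ is not a polynomial.

If $v\cdot x_0=0$ for some real $x_0\neq0$, divisibility follows by comparing Taylor series at $x_0$. Otherwise $d=2$ and the forms $v\cdot x$, $\bar v\cdot x$ are coprime. For real $K$ we then use $(\bar v\cdot x)^kP=(v\cdot x)^k\bar P$.
\end{proof}

\section{Discretization of the quantity $E_n(b)$}

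Let $a_n=a_n(b)$ be the decreasing rearrangement of $\{V(b;Q^*)\}_{Q\in\mathcal D}$, that is,
\[
a_n=\inf\big\{t\geq0:\card\{Q:V(b;Q^*)>t\}<n\big\}.
\]
Fewer than $n$ cubes have $V(b;Q^*)>a_n$. If $t<a_n$, at least $n$ cubes have $V(b;Q^*)>t$. Directly from its definition, $E_n$ is nonincreasing and
\begin{equation}\label{doubling}
E_n(b)\leq L^{1/d}E_{Ln}(b),\qquad L\in\mathbb N.
\end{equation}

Fix a compactly supported $C^1$ orthonormal wavelet basis $\{\psi_Q^\epsilon\}$. Let $P_j$ be the projection onto the span of the wavelets with $\ell(Q)>2^{-j}$. Its kernel satisfies $\int P_j(x,y)\,dy=1$ and $|\nabla_xP_j(x,y)|\lesssim2^{j(d+1)}$. Choose $\Lambda$ so that $\psi_Q^\epsilon$ is supported in $Q^*$, and so that $\nabla_xP_j(x,\cdot)$ is supported in $Q^*$ whenever $x\in Q$ and $\ell(Q)=2^{-j}$. By \cite[Chapter 5]{M}, every $h\in\BMO$ satisfies
\begin{equation}\label{meyer}
\|h\|_{\BMO}^2\approx\sup_{R\in\mathcal D}\frac1{|R|}\sum_{Q\subseteq R}\sum_\epsilon|\langle h,\psi_Q^\epsilon\rangle|^2.
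\end{equation}

\begin{lem}\label{disc}
For $b\in\BMO$ and $n\geq1$ there is $g\in\dot W^{1,d}$ with
\[
\|b-g\|_{\BMO}\lesssim a_n,\qquad\|\nabla g\|_d\lesssim n^{1/d}a_n.
\]
Moreover, $a_n(b)\approx E_n(b)$.
\end{lem}

\begin{proof}
Let $\mathcal B=\{Q:V(b;Q^*)>a_n\}$, and put
\[
g=\sum_{Q\in\mathcal B}\sum_\epsilon\langle b,\psi_Q^\epsilon\rangle\psi_Q^\epsilon,\qquad h=b-g.
\]
Fix $R\in\mathcal D$. The maximal dyadic cubes $R'\subseteq R$ that are not in $\mathcal B$ are disjoint, and they contain every dyadic subcube of $R$ that is not in $\mathcal B$. By Bessel's inequality,
\[
\sum_{Q\subseteq R'}\sum_\epsilon|\langle b,\psi_Q^\epsilon\rangle|^2\leq|R'^*|\,V(b;R'^*)^2\lesssim|R'|\,a_n^2.
\]
Summing over $R'$ and using \eqref{meyer} gives $\|h\|_{\BMO}\lesssim a_n$.

The gradient of $g$ vanishes outside $\bigcup_{Q\in\mathcal B}Q^*$. For $x$ in this union, let $2^{1-j}$ be the least side length of a cube $Q\in\mathcal B$ with $x\in Q^*$. Then $g=P_jg$ near $x$. The dyadic cube $R\ni x$ of side $2^{-j}$ is not in $\mathcal B$, so
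\[
|\nabla g(x)|\lesssim2^jV(g;R^*)\leq2^j\big(V(b;R^*)+V(h;R^*)\big)\lesssim2^ja_n.
\]
Hence $|\nabla g|^d\lesssim a_n^d\sum_{Q\in\mathcal B}|Q|^{-1}\chi_{Q^*}$. Integrating proves the first claim and shows that $E_n\lesssim a_n$.

Conversely, for any $g\in\dot W^{1,d}$ we have $V(b;Q^*)\lesssim\|b-g\|_{\BMO}+\gamma_g(Q)$. By Lemma \ref{count}, fewer than $n$ cubes have $\gamma_g(Q)>Cn^{-1/d}\|\nabla g\|_d$ if $C$ is large. Thus $a_n\lesssim E_n$.
\end{proof}

\begin{lem}\label{upper}
Let $1\leq i\leq k$, let $b_1,\dots,b_i\in\dot W^{1,d}$, and let $b_{i+1},\dots,b_k\in\BMO$. Then
\[
s_n(\ad_{b_1}\cdots\ad_{b_k}T)\lesssim n^{-i/d}\prod_{j\leq i}\|\nabla b_j\|_d\prod_{j>i}\|b_j\|_{\BMO}.
\]
\end{lem}

\begin{proof}
Choose a radial $\phi\in C_c^\infty(\{\frac12<|x|<2\})$ with $\sum_{j\in\mathbb Z}\phi(2^jx)=1$ for $x\neq0$. Let $X_Q$ be the operator with kernel
\[
\chi_Q(x)\,\phi\Big(\frac{x-y}{\ell(Q)}\Big)K(x-y)\prod_{j=1}^k(b_j(x)-b_j(y)),
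\]
and let $\lambda_Q=\prod_jV_r(b_j;Q^*)$. Expanding $\phi K$ in a Fourier series on $[-4,4]^d$ gives
\[
\chi_Q(x)\,\phi\Big(\frac{x-y}{\ell(Q)}\Big)K(x-y)=\frac{\chi_Q(x)\chi_{5Q}(y)}{|Q|}\sum_{\nu\in\mathbb Z^d}c_\nu e^{i\pi\nu\cdot(x-y)/4\ell(Q)},
\]
where the $c_\nu$ decrease rapidly. Subtract $(b_j)_{Q^*}$ from each $b_j$ and multiply out the product. Since $r=4k$, H\"older's inequality shows that each $\nu$ contributes $2^k$ rank one operators as in Lemma \ref{nwo}, with coefficients $O(|c_\nu|\lambda_Q)$. Therefore
\begin{equation}\label{pieces}
\Big\|\sum_{Q\in\mathcal F}X_Q\Big\|_{S_q}\lesssim\|\lambda\|_{\ell^q(\mathcal F)}\qquad(\mathcal F\subseteq\mathcal D,\ 0<q<\infty).
\end{equation}

Normalize all the norms in the statement to be $1$. By Lemma \ref{count} and the John--Nirenberg inequality, the decreasing rearrangement of $\lambda$ satisfies $\lambda_m^*\lesssim m^{-i/d}$. In particular $\sum_QX_Q$ converges in $S_{2d}$. Its sum is $\ad_{b_1}\cdots\ad_{b_k}T$, because the smooth radial truncations of $T$ converge strongly to $T$.

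Let $\mathcal F$ consist of $n$ cubes with the largest $\lambda_Q$. Apply \eqref{pieces} to $\mathcal F$ with $q=d/(2k)$, and to $\mathcal D\setminus\mathcal F$ with $q=2d$. In both cases the right side is $O(n^{1/q-i/d})$. So both sums have $n$th singular value $O(n^{-i/d})$, and the lemma follows.
\end{proof}

\section{Lemmas for the lower bound}

Let $I=[-\frac12,\frac12]^d$, let $\pi:I\times\C\to I$ be the projection, and for $x\neq y$ put
\[
\Phi\big((x,u),(y,v)\big)=(u-v)^kK(x-y).
\]
The first lemma says that this kernel has finite rank only in the trivial case.

\begin{lem}\label{rigid}
Assume \eqref{N}. Let $Z\subseteq I\times\C$ be closed, with $\pi(Z)$ dense in $I$. Suppose that, for some $N$,
\[
\det[\Phi(p_i,q_j)]_{i,j=1}^N=0
\]
whenever $p_i,q_j\in Z$ and $\pi p_i\neq\pi q_j$ for all $i,j$. Then there are $c\in\C$ and a finite set $F$ such that $u=c$ for all $(x,u)\in Z$ with $x\in\Omega:=I^\circ\setminus F$.
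\end{lem}

\begin{proof}
Take an invertible matrix $G=[\Phi(p_i,q_j)]$ of this kind with the largest possible size, which may be zero. Let $F$ be the set of all $\pi p_i$ and $\pi q_j$. Adding one row and one column to $G$ gives a singular matrix. Hence, for $p,q\in Z$ with distinct projections in $\Omega$,
\begin{equation}\label{cross}
\Phi(p,q)=S(p,q):=\sum_{i,j}\Phi(p,q_j)(G^{-1})_{ji}\Phi(p_i,q).
\end{equation}
The function $S((x,u),(y,v))$ is a polynomial of degree at most $k$ in each of $u$ and $v$. Its coefficients are smooth on all of $\Omega\times\Omega$.

We first show that $Z$ is a continuous graph over $\Omega$. Choose an open cone $\Gamma$ on which $|K(x)|\gtrsim|x|^{-d}$, and let $\chi$ be the chordal metric on the Riemann sphere. By \eqref{cross}, locally in $\Omega$,
\[
\chi(u,v)\leq C|x-y|^{d/k}\qquad\text{if }(x,u),(y,v)\in Z\text{ and }x-y\in\Gamma.
\]
Given any nearby $x,y$ and a small $\varepsilon>0$, there is $z\in\pi(Z)$ with $x-z,y-z\in\Gamma$ and $|x-z|\lesssim|x-y|+\varepsilon$. So the estimate holds locally without the restriction $x-y\in\Gamma$. Consequently there is a continuous $\beta:\Omega\to\C\cup\{\infty\}$ with $u=\beta(x)$ for all $(x,u)\in Z$ over $\Omega$. Since $Z$ is closed, $(x,\beta(x))\in Z$ for all $x$ in the nonempty open set $\Omega_0=\{\beta\neq\infty\}$.

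It suffices to prove that $\beta$ is locally constant on $\Omega_0$. Indeed, its finite level sets are then open and closed in the connected set $\Omega$.

Fix $x_0\in\Omega_0$. Choose $y\in\Omega_0$ close to $x_0$ with $x_0-y\in\Gamma$, and put
\[
P(x,u)=(\Phi-S)\big((x,u),(y,\beta(y))\big).
\]
The coefficient of $u^k$ at $x=x_0$ is $K(x_0-y)+O(1)$ as $y\to x_0$, so we may assume that it is nonzero. Thus, on a small closed ball $U$ around $x_0$, the polynomial $P(x,\cdot)$ has degree exactly $k$, has smooth coefficients, and vanishes at $\beta(x)$.

The multiplicity $\mu(x)$ of this root is upper semicontinuous and takes finitely many values. Hence it is locally constant on a dense open set $U'\subseteq U$. There $\beta(x)$ is a simple root of $\partial_u^{\mu-1}P(x,\cdot)$, so $\beta$ is smooth on $U'$.

Let $x_1\in U'$, and put $w=\nabla\beta(x_1)$ and $K_w(x)=(w\cdot x)^kK(x)$. For $x\neq x'$,
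\[
\varepsilon^{d-k}\big(\beta(x_1+\varepsilon x)-\beta(x_1+\varepsilon x')\big)^kK(\varepsilon x-\varepsilon x')\to K_w(x-x')
\]
as $\varepsilon\to0$. Fix distinct points $y_1,\dots,y_N\in\R^d$. By the hypothesis on determinants, the functions $K_w(\cdot-y_j)$ are linearly dependent off these points. One of them therefore extends smoothly across its own $y_j$. A homogeneous function that is smooth at the origin is a polynomial, so \eqref{N} gives $w=0$. Thus $\beta$ is locally constant on $U'$.

It follows that $(\partial_x^\alpha P)(x,\beta(x))=0$ for every $\alpha$, first on $U'$ and then on $U$ by continuity. Taylor's formula at $x$ gives
\[
|P(x',\beta(x))|\leq C|x-x'|^{k+1},\qquad x,x'\in U.
\]
For fixed $x'$ we also have $|P(x',u)|\geq c|u-\beta(x')|^k$ when $u$ is near $\beta(x')$. Therefore $\beta(x)-\beta(x')=O(|x-x'|^{1+1/k})$ as $x\to x'$. So $\beta$ has derivative zero throughout $U$, and is constant there.
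\end{proof}

We can now prove our version of the reverse Cauchy--Schwarz inequality of \cite{I}.

\begin{lem}\label{reverse}
Assume \eqref{N}. For every $A$ there is $c>0$ with the following property. Suppose that
\[
\int_Iu=0,\qquad\int_I|u|^2\geq1,\qquad\int_I|u|^4\leq A.
\]
Then there are $f,f'$, bounded by $1$ and supported in disjoint compact subsets of $I$ on which they satisfy
\begin{equation}\label{moments}
\int fu^ix^\alpha\,dx=\int f'u^ix^\alpha\,dx=0\qquad(0\leq i\leq k,\ |\alpha|<k+d),
\end{equation}
such that
\[
\Big|\iint(u(x)-u(y))^kK(x-y)f(y)f'(x)\,dy\,dx\Big|\geq c.
\]
Here $f$ and $f'$ vanish outside a set on which $u$ is bounded.
\end{lem}

\begin{proof}
Suppose that the conclusion fails for $u_m$ with $c=1/m$. Let $\nu_m$ be the image of Lebesgue measure on $I$ under $x\mapsto(x,u_m(x))$. By the $L^4$ bound we may assume that $\nu_m$ converges weakly to a probability measure $\nu$ with $\int u\,d\nu=0$ and $\int|u|^2d\nu\geq1$. The first marginal of $\nu$ is Lebesgue measure. So the support $Z$ of $\nu$ has dense projection, and the conclusion of Lemma \ref{rigid} is false for $Z$.

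Let $J$ be the number of pairs $(i,\alpha)$ in \eqref{moments}, and put $N=2J+1$. Lemma \ref{rigid} gives points $p_i,q_j\in Z$, with $\pi p_i\neq\pi q_j$, for which the $N\times N$ matrix $G=[\Phi(p_i,q_j)]$ is invertible. Let $2\sigma$ be its least singular value. Choose bounded relatively open neighborhoods $W_i'\ni p_i$ and $W_j\ni q_j$ such that the projections of $\bigcup W_i'$ and $\bigcup W_j$ are at positive distance and
\[
|\Phi-G_{ij}|\leq\sigma/N\quad\text{on }W_i'\times W_j.
\]
By weak convergence there is $\eta>0$ such that, for all large $m$, the sets
\[
F_i'=\{x:(x,u_m(x))\in W_i'\},\qquad F_j=\{y:(y,u_m(y))\in W_j\}
\]
have measure at least $\eta$. Let $G_m$ be the matrix of averages of $(u_m(x)-u_m(y))^kK(x-y)$ over $F_i'\times F_j$. Then $\|G_m-G\|\leq\sigma$, so $|G_m\xi|\geq\sigma|\xi|$ for all $\xi\in\C^N$.

For $\xi,\zeta\in\C^N$, put
\[
f=\sum_j\xi_j\frac{\chi_{F_j}}{|F_j|},\qquad f'=\sum_i\bar\zeta_i\frac{\chi_{F_i'}}{|F_i'|}.
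\]
The double integral in the lemma equals $\langle G_m\xi,\zeta\rangle$. The conditions \eqref{moments} for $u_m$ confine $\xi$ and $\zeta$ to subspaces $X$ and $Y$ of dimension at least $J+1$. Since $N=2J+1$, there is a unit vector $\xi\in X$ with $G_m\xi\in Y$. Taking $\zeta=G_m\xi/|G_m\xi|$ makes the integral at least $\sigma$, while $|f|,|f'|\leq N/\eta$. After normalization this gives $c=\sigma\eta^2/N^2$ for all large $m$, a contradiction.
\end{proof}

The moment conditions produce the decay that we need. Below, $X^t$ is the transpose of $X$ for the pairing $\int ff'$.

\begin{lem}\label{test}
Assume \eqref{N}. Let $Q\in\mathcal D$ and $t>0$ satisfy $V(b;Q^*)>t$ and
\begin{equation}\label{tame}
\Big(\frac1{|\rho Q^*|}\int_{\rho Q^*}|b-b_{Q^*}|^r\Big)^{1/r}\leq C_0\rho t\qquad(\rho\geq1).
\end{equation}
Then there are $f_Q,f_Q'$, supported in $Q^*$ and bounded by $|Q^*|^{-1/2}$, with
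\begin{gather}
\Big|\int(T_b^kf_Q)f_Q'\Big|\geq ct^k,\label{diag}\\
\int_{|x-c_Q|\geq\rho\ell(Q)}\big(|T_b^kf_Q|+|(T_b^k)^tf_Q'|\big)\,dx\leq\frac{Ct^k|Q|^{1/2}}{(1+\rho)^{d}}\qquad(\rho\geq0).\label{decay}
\end{gather}
The constants $c,C>0$ depend only on $d,k,K$ and $C_0$.
\end{lem}

\begin{proof}
We may assume that $b_{Q^*}=0$. Let $\ell=\ell(Q^*)$, and apply Lemma \ref{reverse} to $u(x)=b(c_Q+\ell x)/t$. Put $f_Q(x)=|Q^*|^{-1/2}f((x-c_Q)/\ell)$, and define $f_Q'$ in the same way. Then \eqref{diag} follows from the homogeneity of $K$.

The operator $T_b^k$ is a linear combination of the operators $b^{k-i}Tb^i$, $0\leq i\leq k$. By \eqref{tame} we have $\|b^if_Q\|_2\lesssim t^i$. The $L^2$ boundedness of $T$ and the Cauchy--Schwarz inequality then give
\[
\int_{2Q^*}|b^{k-i}T(b^if_Q)|\lesssim t^k|Q|^{1/2}.
\]
For $x\notin2Q^*$, subtract from $K(x-y)$ its Taylor polynomial in $y$ at $c_Q$ of degree $k+d-1$. By \eqref{moments},
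\[
|T(b^if_Q)(x)|\lesssim t^i|Q|^{1/2}\frac{\ell^{k+d}}{|x-c_Q|^{k+2d}}.
\]
Using \eqref{tame} again, for $j\geq1$ we get
\[
\int_{2^{j+1}Q^*\setminus2^jQ^*}|b^{k-i}T(b^if_Q)|\lesssim(2^jt)^{k-i}t^i|Q|^{1/2}2^{-j(k+d)}\leq2^{-jd}t^k|Q|^{1/2}.
\]
Summing over $j$ proves \eqref{decay} for $f_Q$. The proof for $f_Q'$ is the same, with $K(-x)$ in place of $K(x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\textbf{The upper bound.} Let $m=\lceil n/k\rceil$, and write $b=g+h$ with $g\in\dot W^{1,d}$. Then
\[
T_b^k=\sum_{i=0}^k\binom ki\ad_g^i\ad_h^{k-i}T.
\]
Use \eqref{crw} for $i=0$ and Lemma \ref{upper} for the other $k$ terms. Since $k(m-1)+1\leq n$,
\[
s_n(T_b^k)\lesssim\big(\|h\|_{\BMO}+m^{-1/d}\|\nabla g\|_d\big)^k.
\]
Taking the infimum over $g$ and using \eqref{doubling} gives $s_n(T_b^k)\lesssim E_n(b)^k$.

\smallskip
\textbf{The lower bound.} Let $L\geq2\Lambda$ be an integer to be chosen below, and put
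\[
m=8L^{d+1}n,\qquad t=a_m(b)/2.
\]
We may assume that $t>0$. Lemma \ref{disc} gives $b=g+h$ with $\|h\|_{\BMO}\lesssim t$ and $\|\nabla g\|_d^d\lesssim mt^d$. At least $m$ cubes have $V(b;Q^*)>t$. By Lemma \ref{count}, at most $m/2$ cubes have $\gamma_g(Q)>C_1t$, for a suitable $C_1$ independent of $L$. So at least $m/2$ cubes satisfy
\[
V(b;Q^*)>t,\qquad V_r(b;\rho Q^*)\lesssim\rho t\quad(\rho\geq1).
\]
Telescoping the means over the cubes $2^jQ^*$ shows that these cubes satisfy \eqref{tame}, with $C_0$ independent of $L$.

Sort the dyadic cubes $2^{-j}(\nu+[0,1)^d)$ into $L^{d+1}$ classes according to the residues of $j$ and $\nu$ modulo $L$. Some class contains a family $\mathcal G$ of $4n$ of the cubes just selected. With $f_Q,f_Q'$ from Lemma \ref{test}, define
\[
G_{RQ}=\int(T_b^kf_Q)f_R',\qquad Q,R\in\mathcal G.
\]
Write $G=D+E$, where $D$ is the diagonal part. By \eqref{diag}, $s_{4n}(D)\geq ct^k$.

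Now let $Q,R\in\mathcal G$ be distinct, with $\ell(Q)\leq\ell(R)$. By \eqref{decay} and the pointwise bounds on $f_R$ and $f_R'$,
\[
|G_{RQ}|^2+|G_{QR}|^2\lesssim t^{2k}\frac{|Q|}{|R|}\Big(1+\frac{\dist(c_Q,R^*)}{\ell(Q)}\Big)^{-2d}.
\]
Fix $Q$ and sum over $R$. The cubes with $\ell(R)=2^j\ell(Q)$ and $j>0$ contribute $O(2^{-jd}t^{2k})$, and they occur only for $j\geq L$. If $\ell(R)=\ell(Q)$, then $c_R-c_Q$ is a nonzero point of $L\ell(Q)\mathbb Z^d$, so these cubes contribute $O(L^{-2d}t^{2k})$. Hence
\[
\|E\|_{S_2}^2\lesssim nL^{-2}t^{2k},\qquad s_n(E)\lesssim L^{-1}t^k.
\]
Fix $L$, depending only on $d,k,K$, so that $s_n(E)\leq ct^k/2$. Then
\[
s_{3n}(G)\geq s_{4n}(D)-s_n(E)\geq ct^k/2.
\]

Finally, $G=A^tT_b^kB$, where $B,A:\ell^2(\mathcal G)\to L^2(\R^d)$ send the basis vector of $Q$ to $f_Q$ and $f_Q'$ respectively. Both have Hilbert--Schmidt norm at most $2\sqrt n$, so $s_n(A),s_n(B)\leq2$. Therefore $s_{3n}(G)\leq4s_n(T_b^k)$. By Lemma \ref{disc} and \eqref{doubling},
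\[
s_n(T_b^k)\gtrsim a_m(b)^k\approx E_m(b)^k\gtrsim E_n(b)^k.
\]
This completes the proof. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $R_1$ be a Riesz transform. By Theorem \ref{main}, $s_n(T_b^k)\approx s_n([b,R_1])^k$. Now apply the theorem of Janson and Wolff \cite{JW} with exponent $kp>d$.

(b) The sequence $n^{1/d}E_n(b)$ is nondecreasing, and it is at most $\|\nabla b\|_d$ if $b\in\dot W^{1,d}$. If it has a finite limit $A$, there are $g_n\to b$ in $\BMO$ with $\limsup\|\nabla g_n\|_d\leq A$. By weak compactness, $b\in\dot W^{1,d}$ and $\|\nabla b\|_d\leq A$. Both assertions follow, since $T_b^k\in S_{d/k}$ forces $A=0$.

(c) We use the approximation scheme of Birman and Solomyak, as was done for $k=1$ in \cite{FSZ}. Suppose first that $b\in C_c^\infty$, and write $T_b^k=\sum X_Q$ as in Lemma \ref{upper}. In each generation with $\ell(Q)\geq1$, only boundedly many $\lambda_Q$ are nonzero, and these are $O(|Q|^{-1/4})$. By \eqref{pieces}, these generations contribute an operator in every $S_q$. The remaining sum is a classical pseudodifferential operator of order $-k$ with compactly supported kernel and principal symbol $(i\nabla b\cdot\nabla_\xi)^km_T$. For such operators the formula in (c) is the Weyl law of \cite{BS1}.

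By Lemma \ref{upper} with $i=k$, the map $b\mapsto T_b^k$ is continuous from $\dot W^{1,d}$ to $S_{d/k,\infty}$. The upper and lower limits of $n\,s_n(X)^{d/k}$ are continuous on $S_{d/k,\infty}$ \cite[Section 11.6]{BS2}. The right side of (c) is continuous in $\nabla b\in L^d$. Since $C_c^\infty$ is dense in $\dot W^{1,d}$ modulo constants, the formula holds in general.
\end{proof}

\section{The case $d=1$}

On the line, a bounded rational symbol gives a commutator of finite rank, so Lemma \ref{rigid} fails. We use the identity $H^2=-I$ instead. The next lemma is modeled on the Kleinecke--Shirokov and Landau--Kolmogorov arguments. It is convenient to write $\alpha_n(X)=s_{n+1}(X)$ for $n\geq0$, so that $\alpha_{i+j}(X+Y)\leq\alpha_i(X)+\alpha_j(Y)$.

\begin{lem}\label{descent}
There are $C_1\in\mathbb N$ and $\theta>0$, depending only on $k$, such that
\[
\alpha_{C_1n}([e,H])\lesssim\alpha_n(H_e^k)^\theta
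\]
for all $n\geq0$ and all $e$ with $\|e\|_{\BMO}\leq1$.
\end{lem}

\begin{proof}
Let $S=iH$, so that $S=S^*$ and $S^2=I$. Write $e=e_1+ie_2$ with $e_j$ real, and let $\delta_j=\ad_{e_j}$. Let $\mathcal A$ be the span of the operators $\delta_1^{l}\delta_2^{l'}S$, which are bounded by \eqref{crw}. For $X\in\mathcal A$, the function $X(\tau)=e^{i\tau e_j}Xe^{-i\tau e_j}$ is smooth in norm, with $l$th derivative $i^le^{i\tau e_j}(\delta_j^lX)e^{-i\tau e_j}$.

Put $\eta=\alpha_n(H_e^k)$, so that $\eta\lesssim1$. Call $X$ \emph{small} if $\alpha_{Cn}(X)\leq C\eta^\theta$, where $C$ and $\theta>0$ depend only on $k$ and on the formula defining $X$. Sums and adjoints of small operators are small, as are their products with elements of $\mathcal A$. If $X^*=\pm X$ and $X^2$ is small, then $X$ is small. Finally, if $X\in\mathcal A$ is small, so is $\delta_jX$. Indeed,
\[
\|X(\tau)-X-i\tau\delta_jX\|\lesssim\tau^2
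\]
gives $\alpha_{2m}(\delta_jX)\lesssim\alpha_m(X)/\tau+\tau$, and we optimize over $\tau>0$.

By definition $(\delta_1+i\delta_2)^kS$ is small. Taking adjoints, so is $(\delta_1-i\delta_2)^kS$. Each $\delta_j$ is a linear combination of the commuting maps $\delta_1\pm i\delta_2$. Hence $S_l:=\delta_j^lS$ is small for $l\geq2k-1$.

Suppose that $m\geq1$ and that $S_l$ is small for all $l>m$. Differentiating $S(\tau)^2=I$ a total of $2m$ times gives
\[
\sum_{l=0}^{2m}\binom{2m}lS_lS_{2m-l}=0.
\]
Every term with $l\neq m$ has a small factor, so $S_m^2$ is small. Since $S_m^*=(-1)^mS_m$, the operator $S_m$ is small. Descending to $m=1$ shows that $\delta_1S$ and $\delta_2S$ are small, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Put $\sigma_n=\alpha_n([b,H])$ and $\tau_n=\alpha_n(H_b^k)^{1/k}$. The commutator $[b,H]$ is the direct sum of two Hankel operators. By the theorems of Adamyan--Arov--Krein, Kronecker, Nehari and Fefferman \cite{P}, for each $n\geq0$ there is a bounded rational function $\varrho$ such that
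\[
\operatorname{rank}[\varrho,H]\leq2n,\qquad\|h\|_{\BMO}\leq C\sigma_n,\quad\text{where }h=b-\varrho.
\]
Each map $\ad$ at most doubles the rank of a bilinear form. Hence
\[
H_b^k-H_h^k=\sum_{i=0}^{k-1}\ad_b^i\ad_h^{k-1-i}[\varrho,H]
\]
has rank at most $C_2n$, where $C_2=k2^k$. By \eqref{crw}, $\tau_{C_2n}\lesssim\sigma_n$, which gives $\|H_b^k\|_{S_p}\lesssim\|[b,H]\|_{S_{kp}}^k$.

For the converse, suppose that $\sigma_n>0$ and put $e=h/(C\sigma_n)$. Then
\[
\alpha_{(C_2+1)n}(H_e^k)\lesssim(\tau_n/\sigma_n)^k.
\]
With $C_3=C_1(C_2+1)+2$, Lemma \ref{descent} yields $\sigma_{C_3n}\lesssim\sigma_n(\tau_n/\sigma_n)^{k\theta}$. We also have $\sigma_{C_3n}\leq\sigma_n$. So, with $q=kp$, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\sigma_{C_3n}^q\leq\varepsilon\sigma_n^q+C_\varepsilon\tau_n^q,\qquad n\geq0.
\]
For each finite $N$, monotonicity gives
\[
\sum_{n=0}^N\sigma_n^q\leq C_3\sum_{n=0}^N\sigma_{C_3n}^q\leq C_3\varepsilon\sum_{n=0}^N\sigma_n^q+C_3C_\varepsilon\|H_b^k\|_{S_p}^p.
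\]
Take $\varepsilon=1/(2C_3)$, absorb the first term on the right, and let $N\to\infty$. The Besov space description now follows from the theorem of Peller and Semmes.
\end{proof}

We close with three questions that our arguments do not answer. The first is whether Theorem \ref{main} holds for the planar kernels that violate \eqref{N}. The Beurling transform with $k\geq2$ is an example, and for it Lemma \ref{rigid} fails on the graph of $u=x_1+ix_2$. The second is how much smoothness of $K$ is needed when $p\leq1$. The third is whether, on the line, the Schatten norm equivalence can be improved to $s_{Cn}([b,H])^k\lesssim s_n(H_b^k)$.

\end{document}
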